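\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\renewcommand\thepart{\Alph{part}}
\renewcommand\labelenumi{(\roman{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{repA}{Theorem \ref{thmA}}
\newtheorem*{repB}{Theorem \ref{thmB}}
\newtheorem*{repC}{Theorem \ref{thmC}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Graphs}{\mathsf{Graphs}}
\newcommand{\Forests}{\mathsf{Forests}}
\newcommand{\Legs}{\mathsf{Legs}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\Cat}{\mathsf{Cat}_\infty}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Alg}{\mathsf{Alg}}
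\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Mor}{\mathsf{Mor}}
\newcommand{\ModAlg}{\mathsf{ModAlg}}
\newcommand{\CycAlg}{\mathsf{CycAlg}}
\newcommand{\Lexf}{\mathsf{Lex}^{\mathsf f}}
\newcommand{\UO}{\mathsf{U}\mathcal{O}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}

\begin{document}
\begin{center}\textbf{\large A Sharp Form of the Cyclic and Modular Microcosm Principle}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
A consistent system of correlators is an algebra over a modular operad (the microcosm) inside a categorified algebra over the same operad (the macrocosm). Woike proved that, for modular envelopes and bicategorical macrocosms, microcosms are equivalent to their genus zero parts. We extend this theorem to $(\infty,2)$-categories and find its exact range of validity in two senses. First, restriction from a modular operad $\cat P$ to a cyclic operad $\cat O$ is an equivalence for all macrocosms with $r$-truncated spaces of 2-morphisms if and only if the modular envelope of $\cat O$ maps to $\cat P$ with $r$-connected fibers. Second, fix an operad of finite type and one macrocosm in finite linear categories of characteristic zero. Then genus zero restriction is an equivalence on families of correlators if and only if the operad and the envelope of its genus zero part have the same invariant conformal blocks. The proof rests on a completeness theorem. For example, every handlebody group invariant block of an ansular functor, in every genus, is a coefficient of the correlator of a family of commutative Frobenius algebras. The second criterion and the completeness theorem fail in every positive characteristic.
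\end{abstract}

\tableofcontents

\section{Introduction and summary}
A modular functor attaches to each surface a space of conformal blocks with an action of the mapping class group. A full conformal field theory requires in addition an object of fields and an invariant vector in each space of blocks labeled by this object, compatibly with sewing. Woike \cite{Woi24} described these two layers uniformly by adapting the microcosm principle of Baez and Dolan \cite{BD98} to cyclic and modular operads \cite{GK98}. The blocks form a bicategorical algebra $\cat B$ over a modular operad $\cat P$, the \emph{macrocosm}. The systems of correlators form a groupoid $\ModAlg(\cat P;\cat B)$ of $\cat P$-algebras inside $\cat B$, the \emph{microcosms}.

The main result of that article \cite[Theorem~6.1]{Woi24} concerns the case in which $\cat P=\Pi\UO$ is the fundamental groupoid of Costello's modular envelope \cite{Cos04} of a cyclic operad $\cat O$. It states that the restriction
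\begin{equation}\label{res}
\ModAlg(\cat P;\cat B)\longrightarrow\CycAlg(\cat O;\cat B)
\end{equation}
is then an equivalence. (We keep the letter $\cat B$ for restrictions of $\cat B$.) The operads of open surfaces and of handlebodies are of this form \cite{Gia11,MW24,MW25}, so their correlators are classified by Frobenius algebras. This extension procedure has since been used to construct open-closed correlators for modular categories \cite{Woi25} and open correlators for non-finite categories \cite{Yer26}. The same framework yields correlators with singularities \cite{MW26}. For the surface operad, on the other hand, Fuchs and Schweigert found an additional condition in genus one \cite{FS17}.

These results are bicategorical, and they do not say for which operads and macrocosms \eqref{res} is an equivalence. We first answer this question for all macrocosms at once. We allow them to live in any symmetric monoidal $(\infty,2)$-category, so that invariance and sewing hold up to coherent homotopy.

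\begin{repA}[Sharp microcosmic extension]
Let $\cat O\to\cat P$ be a map from a cyclic to a modular operad in spaces, and let $0\le r\le\infty$. The following are equivalent.
\begin{enumerate}
\item The induced map $\UO\to\cat P$ has $r$-connected fibers.
\item The map \eqref{res} is an equivalence for every $\cat P$-algebra $\cat B$ in every symmetric monoidal $(\infty,2)$-category with $r$-truncated spaces of 2-morphisms.
\item The map \eqref{res} is surjective on $\pi_0$ for all these $\cat B$.
\end{enumerate}
\end{repA}

Woike's theorem is the implication (i)$\Rightarrow$(ii) for $r=0$ and $\cat P=\Pi\UO$. This implication becomes formal once microcosms are seen as algebras in a lax slice category. That idea comes from the treatment of twisted field theories by Johnson-Freyd and Scheimbauer \cite{JFS17}. For the converse we construct a macrocosm that detects the fibers of $\UO\to\cat P$. On the macrocosmic level, modular $\infty$-operads and their algebras are being developed by Barkan and Steinebrunner, see \cite{Ste25,BSZ25}. We do not use their results.

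\subsection*{The criterion for a single macrocosm}
In quantum topology one is usually given one macrocosm, with values in the bicategory $\Lexf$ of finite linear categories and left exact functors. Let the ground field $k$ be algebraically closed of characteristic zero. Let $\cat P$ be groupoid-valued, graded by genus and of \emph{finite type}, meaning that it has finitely many isomorphism classes of operations in each genus and arity. Base change to a commutative $k$-algebra $R$ gives a macrocosm $\cat B_R$. We call its microcosms \emph{families of correlators over $R$}.

\begin{repB}[Extension criterion]
Let $\cat O$ be the genus zero part of $\cat P$, and let $\cat B$ be a $\Lexf$-valued $\cat P$-algebra. The following are equivalent.
\begin{enumerate}
\item $\ModAlg(\cat P;\cat B_R)\to\CycAlg(\cat O;\cat B_R)$ is an equivalence for every commutative $k$-algebra $R$.
\item The same holds for every finite-dimensional $R$.
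\item In every genus and for all labels, restriction from $\cat P$ to $\Pi\UO$ is a bijection on invariant conformal blocks.
\end{enumerate}
\end{repB}

A nonlinear extension problem is thus equivalent to a linear condition on representations. Neither rigidity nor semisimplicity is assumed.

\subsection*{Completeness of correlators}
For the necessity of (iii) we have to show that there are enough correlators. A \emph{coefficient} of a family $F$ over $R$ is a block obtained from its correlator by changing the boundary labels along morphisms and applying a linear form $R\to k$. Coefficients are always invariant. We prove the converse.

\begin{repC}[Completeness of correlators]
Let $\cat P$ be of finite type and let $\cat B$ be a $\Lexf$-valued $\cat P$-algebra.
\begin{enumerate}
\item If $\cat P$ is a modular envelope, every invariant conformal block is a coefficient of a family of correlators over a finite-dimensional algebra.
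\item For arbitrary $\cat P$, the same holds with $\mathbb Z/2$-graded families, except possibly in genus one without legs.
\end{enumerate}
\end{repC}

The extension theorem says that Frobenius algebras produce invariant blocks of open surfaces and handlebodies. Part (i) says that, in families, they produce all of them.

The use of large multiplicity spaces to detect graphs goes back to Kontsevich \cite{Kon93}, see \cite{Dot23} for a recent version. The closest representability results that we know are those of Procesi for algebras with trace \cite{Pro87} and of Derksen and Makam for wheeled PROPs \cite{DM19}. They assume Cayley--Hamilton type identities in a fixed dimension. We let the dimension grow and write down the required linear form directly.

The hypotheses cannot be dropped (Section~\ref{secopt}). Theorem~\ref{thmB} and Theorem~\ref{thmC}~(i) become false if one only allows reduced algebras $R$. They are also false in every positive characteristic, because of torsion classes found by Hesselholt, Rains and Schedler \cite{Sch16}. The finite type hypothesis and both provisos in Theorem~\ref{thmC}~(ii) are needed as well. We do not prove derived versions of these two theorems.

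\medskip\noindent\textsc{Structure of the article.} Part A proves Theorem~\ref{thmA}. Part B treats finite macrocosms. It uses only the bicategorical definitions and the extension theorem of \cite{Woi24}, and can be read independently.

\part{The operadic framework}

\section{Cyclic and modular operads in spaces}
We use $\infty$-categories as in \cite{HTT,HA} and write $\Spc$ for spaces. A space is \emph{$r$-truncated} if its homotopy groups vanish above degree $r$. It is \emph{$r$-connected} if its $r$-truncation is contractible. Fibers and pullbacks are homotopical, and $I$ denotes a monoidal unit.

The objects of Costello's category $\Graphs$ are finite disjoint unions of corollas \cite[Section~2]{Woi24}. A morphism $T\to T'$ joins some legs of $T$ in pairs and identifies $T'$ with the result of collapsing the new edges. In the subcategory $\Forests$, no cycles may be created.

A \emph{modular operad} is a symmetric monoidal functor $\Graphs\to\Spc$, and a \emph{cyclic operad} is a symmetric monoidal functor $\Forests\to\Spc$. Both categories are the monoidal envelopes of their suboperads of corollas. Hence a lax symmetric monoidal functor also determines an operad, with the same values on corollas.

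An \emph{identity} is a homotopy class $\one$ of two-legged operations, fixed by the exchange of the legs, such that gluing $\one$ to any leg is homotopic to the identity map. It is unique if it exists. We require operads to have an identity and maps to preserve it. This selects a union of components in each space of monoidal transformations.

The \emph{modular envelope} of a cyclic operad $\cat O$ is the left Kan extension
\[
\UO(T)=\operatorname*{colim}_{(\widetilde T\to T)\in\Forests/T}\cat O(\widetilde T).
\]
It is symmetric monoidal because $\Forests/(T\sqcup T')\simeq\Forests/T\times\Forests/T'$. Gluing the identity of $\cat O$ to a leg of $T$ acts by an equivalence on each term of the colimit. The induced equivalence of $\UO(T)$ is idempotent up to homotopy, hence homotopic to the identity. So $\UO$ has the same identity as $\cat O$. Left Kan extension along a symmetric monoidal functor is left adjoint to restriction on lax symmetric monoidal functors. Therefore $\mathsf U$ is left adjoint to restriction from modular to cyclic operads. For groupoid-valued $\cat O$, the space $\UO(T)$ is the classifying space of the Grothendieck construction used in \cite[Section~6]{Woi24}.

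Let $\cat D$ be the category of finite sets in which a morphism $E\to E'$ is an injection $E'\to E$ together with a partition of the complement into pairs. Its opposite is the free symmetric monoidal category on an object with a symmetric copairing. The symmetric monoidal functor $\Legs:\Graphs\to\cat D$ is a left fibration, since a morphism out of $T$ is determined, up to unique isomorphism, by the pairs of legs that it joins.

\begin{definition}
A \emph{self-dual object} in a symmetric monoidal $\infty$-category $\cat C$ is a symmetric monoidal functor $Z:\cat D^{\mathrm{op}}\to\cat C$ whose copairing $I\to Z(*)\otimes Z(*)$ is the coevaluation of a duality. Its \emph{endomorphism operad} $\End_Z$ is determined by the lax symmetric monoidal functor $T\mapsto\cat C(Z(\Legs\,T),I)$. The identity of $\End_Z$ is the evaluation. For a cyclic or modular operad $\cat P$, we let $\Alg(\cat P;\cat C)$ be the space of pairs of a self-dual object $Z$ and a map $\cat P\to\End_Z$.
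\end{definition}

The adjunction above gives an equivalence, natural in $\cat C$,
\begin{equation}\label{adj}
\Alg(\UO;\cat C)\simeq\Alg(\cat O;\cat C).
\end{equation}

\section{The microcosm principle in $(\infty,2)$-categories}
Let $(\cat S,\boxtimes)$ be a symmetric monoidal $(\infty,2)$-category with underlying $\infty$-category $\cat S_1$. A \emph{macrocosm} is a point $\cat B\in\Alg(\cat P;\cat S_1)$.

We use the monoidal Grothendieck construction \cite{Ram22}. It identifies lax symmetric monoidal functors $\cat C\to\Cat$ with symmetric monoidal cocartesian fibrations over $\cat C$ whose cocartesian morphisms are closed under the tensor product. Applied to $\cat A\mapsto\cat S(I,\cat A)^{\mathrm{op}}$, it gives a symmetric monoidal functor $\cat S_*\to\cat S_1$. An object of $\cat S_*$ is a pair $(\cat A,X:I\to\cat A)$. A morphism $(\cat A,X)\to(\cat A',X')$ is a 1-morphism $\varphi:\cat A\to\cat A'$ with a 2-morphism $X'\Rightarrow\varphi X$, not necessarily invertible.

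\begin{definition}
The \emph{space of microcosms} in $\cat B$ is the fiber of $\Alg(\cat P;\cat S_*)\to\Alg(\cat P;\cat S_1)$ over $\cat B$. We denote it by $\ModAlg(\cat P;\cat B)$ for a modular operad and by $\CycAlg(\cat P;\cat B)$ for a cyclic operad.
\end{definition}

Let $Z$ be the self-dual object of $\cat B$. The space of microcosms maps to the space of self-dual objects $X$ of $\cat S_*$ lifting $Z$. Its fiber over $X$ is the space of those sections of
\begin{equation}\label{bundle}
\mathbb V_X:=\cat P\times_{\End_Z}\End_X\longrightarrow\cat P
\end{equation}
that send $\one$ to the identity of $\End_X$. The fiber of \eqref{bundle} over an operation $o$ with $n$ legs is the space of 2-morphisms $\id_I\Rightarrow\cat B_o\circ X^{\boxtimes n}$.

\begin{remark}
For a bicategory $\cat S$ this recovers \cite[Definitions~4.5 and~5.1]{Woi24}. Let $\kappa$ and $\Delta$ be the pairing and copairing of $Z$. By the universal property of $\cat D^{\mathrm{op}}$, a lift of $Z$ is an object $X$ with a symmetric 2-morphism $X\boxtimes X\Rightarrow\Delta$. An evaluation in $\cat S_*$ is a 2-morphism $\delta:\id_I\Rightarrow\kappa(X\boxtimes X)$ satisfying the zigzag identities. A section of \eqref{bundle} is a monoidal transformation from the trivial functor to Woike's flat vector bundle. It preserves the identity precisely if its value at $\one$ is $\delta$.
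\end{remark}

\section{Sharp microcosmic extension}
\begin{theorem}[Sharp microcosmic extension]\label{thmA}
Let $\cat O\to\cat P$ be a map from a cyclic to a modular operad, and let $0\le r\le\infty$. The following are equivalent.
\begin{enumerate}
\item For every corolla $T$, the fibers of $\UO(T)\to\cat P(T)$ are $r$-connected.
\item The map \eqref{res} is an equivalence for every $\cat P$-algebra $\cat B$ in every symmetric monoidal $(\infty,2)$-category with $r$-truncated spaces of 2-morphisms.
\item The map \eqref{res} is surjective on $\pi_0$ for all these $\cat B$.
\end{enumerate}
\end{theorem}

For $r=0$, the case of bicategories, (i) says that $\UO\to\cat P$ is bijective on components and surjective on fundamental groups. For $r=\infty$, the theorem says that $\UO$ has the extension property and is the only modular operad under $\cat O$ that has it.

The proof needs two lemmas. Both use the following standard facts on Day convolution, see \cite{Gla16}, \cite[Sections~2.2.6, 4.5 and 4.8.1]{HA} and \cite[Section~7.4]{GH15}. Let $\cat V$ be $\Spc$ or $\Cat$. Let $\cat C$ be a small symmetric monoidal $\infty$-category and $G:\cat C\to\cat V$ a lax symmetric monoidal functor. Then $G$ is a commutative algebra in $\mathsf{Fun}(\cat C,\cat V)$, and its modules form a presentably symmetric monoidal $\cat V$-enriched $\infty$-category $\Mod_G$. The functor $j:\cat C^{\mathrm{op}}\to\Mod_G$, $A\mapsto G\otimes\cat C(A,-)$, is symmetric monoidal. The Yoneda lemma gives
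\begin{equation}\label{yoneda}
\Mod_G(j(-),I)\simeq G
\end{equation}
as lax symmetric monoidal functors to $\cat V$.

The first lemma builds a bordism category out of a modular operad. Constructions of this kind belong to the theory described in \cite{Ste25}. We give a direct proof of what we need.

\begin{lemma}\label{lemuniv}
For every map $\cat Q\to\cat P$ of modular operads there are a symmetric monoidal functor $p:\cat C_{\cat Q}\to\cat C_{\cat P}$ of small $\infty$-categories, a self-dual object $Z$ in $\cat C_{\cat Q}$ and a pullback square of modular operads
\[
\begin{array}{ccc}
\cat Q&\longrightarrow&\End_Z\\ \downarrow&&\downarrow\\ \cat P&\longrightarrow&\End_{pZ}.
\end{array}
\]
\end{lemma}

\begin{proof}
Let $G_{\cat P}:\cat D\to\Spc$ be the left Kan extension of $\cat P$ along $\Legs$. It is lax symmetric monoidal. Since $\Legs$ is a left fibration,
\begin{equation}\label{summands}
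G_{\cat P}(E)\simeq\coprod_{[T]}\cat P(T)_{h\operatorname{Aut}(T)},
\end{equation}
where $T$ runs through the objects of $\Graphs$ with set of legs $E$, and automorphisms fix $E$. On a corolla, the unit $\cat P\to G_{\cat P}\circ\Legs$ is the inclusion of the corresponding summand.

In $\Mod_{G_{\cat P}}$, the object $A=j(*)$ has a symmetric copairing $\Delta$. By \eqref{yoneda}, the identity of $\cat P$ gives a map $\kappa:A\otimes A\to I$. Put $e=(\kappa\otimes\id)(\id\otimes\Delta):A\to A$, and localize at all morphisms $e\otimes j(E)$. The objects $j(E)$ are closed under tensor products and generate under colimits. Hence the localization is symmetric monoidal \cite[Proposition~2.2.1.9]{HA}. Precomposition with $e\otimes j(E)$ acts on $G_{\cat P}(*\sqcup E)$ by gluing $\one$ to a leg, which is an equivalence. So $I$ is local, and \eqref{yoneda} remains true after localization.

Let $\cat C_{\cat P}$ be the full subcategory of the localization on the images of the $j(E)$. Gluing $\one$ to itself gives $\kappa(e\otimes\id)\simeq\kappa$, so $e^2\simeq e$. As $e$ is now invertible, $e\simeq\id$. This is one zigzag identity, and the other follows by symmetry. Thus $j$ induces a self-dual object of $\cat C_{\cat P}$. The operad $\cat P$ maps to its endomorphism operad, preserving the identity.

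Define $\cat C_{\cat Q}$ and $Z$ in the same way. Extension of scalars along $G_{\cat Q}\to G_{\cat P}$ commutes with $j$ and preserves $e$, so it induces $p$ and the square. The square is a pullback because $G_{\cat Q}\to G_{\cat P}$ preserves the index $[T]$ in \eqref{summands}.
\end{proof}

\begin{lemma}\label{lemslice}
For every symmetric monoidal functor $p:\cat C'\to\cat C$ of small $\infty$-categories there are a symmetric monoidal $(\infty,2)$-category $\cat S$ and a commutative square of symmetric monoidal functors
\[
\begin{array}{ccc}
\cat C'&\longrightarrow&\cat S_*\\ \downarrow&&\downarrow\\ \cat C&\longrightarrow&\cat S_1
\end{array}
\]
that induces pullback squares on mapping spaces.
\end{lemma}

\begin{proof}
Let $\cat E$ be the symmetric monoidal $\infty$-category of pairs $(Y\in\cat C',\,pY\to A)$. The projection $\cat E\to\cat C$ to $A$ is a cocartesian fibration. Its cocartesian morphisms are those that are invertible on $Y$, and these are closed under tensor products. The functor $\cat C'\to\cat E$, $Y\mapsto(Y,\id_{pY})$, is symmetric monoidal, fully faithful and lies over $\cat C$.

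Let $G:\cat C\to\Cat$ be the lax symmetric monoidal functor sending $A$ to the opposite of the fiber $\cat E_A$. Let $\cat S$ be $\Mod_G$ with its 1-morphisms reversed. Then $j:\cat C\to\cat S_1$ is symmetric monoidal, and $\cat S(I,j(-))\simeq G$ by \eqref{yoneda}. Hence $\cat C\times_{\cat S_1}\cat S_*\simeq\cat E$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Put $\cat Q=\UO$ and let $f:\cat Q\to\cat P$ be the induced map. Applying \eqref{adj} to $\cat S_*$ and $\cat S_1$ and taking fibers gives $\ModAlg(\cat Q;\cat B)\simeq\CycAlg(\cat O;\cat B)$. So \eqref{res} is restriction along $f$. It is a map over the space of self-dual lifts $X$. Over $X$, it sends a section $s$ of $\mathbb V_X\to\cat P$ to the lift $sf$ of $f$. The section $s$ preserves the identity if and only if $sf$ does.

(i)$\Rightarrow$(ii). The map $f$ has $r$-connected fibers, and $\mathbb V_X\to\cat P$ has $r$-truncated fibers. These two classes of maps form a factorization system on $\Spc$, and hence objectwise on every $\infty$-category of functors to $\Spc$ \cite[Section~5.2.8]{HTT}. Symmetric monoidal functors $\Graphs\to\Spc$ form a full subcategory of $\mathsf{Fun}(\Graphs^\otimes,\Spc)$ \cite[Proposition~2.4.1.7]{HA}. Their values there are finite products of values on corollas, and both classes of maps are closed under finite products. Therefore $s\mapsto sf$ is an equivalence from sections to lifts.

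The implication (ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Apply Lemma~\ref{lemuniv} to $f$ and then Lemma~\ref{lemslice} to $p$. We obtain a $\cat P$-algebra $\cat B$ in some $\cat S$ and a self-dual lift $X$ for which $\mathbb V_X\to\cat P$ is $f$ itself. The identity map $\cat Q\to\mathbb V_X$ is a $\cat Q$-microcosm.

Now replace every space of 2-morphisms of $\cat S$ by its $r$-truncation. Truncation preserves finite products, so the result is a symmetric monoidal $(\infty,2)$-category that receives a symmetric monoidal functor from $\cat S$. For the images of $\cat B$ and $X$, the map \eqref{bundle} is the fiberwise $r$-truncation $\mathbb V\to\cat P$ of $f$. Our microcosm becomes the canonical map $i:\cat Q\to\mathbb V$.

Surjectivity on $\pi_0$ is stable under pullback, so (iii) applies to the fiber over $X$. It gives a section $s$ with $sf\simeq i$ over $\cat P$. Let $W$ be the fiber of $f$ over an operation $o$. Then $W\to\tau_{\le r}W$ is homotopic to the constant map at $s(o)$. By the universal property of truncation, so is the identity of $\tau_{\le r}W$. Hence $W$ is $r$-connected.
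\end{proof}

\part{Finite macrocosms and conformal field theory}

\section{Families of correlators}
From now on we use the bicategorical definitions of \cite{MW23,Woi24}. The field $k$ is algebraically closed, and it has characteristic zero except in Example~\ref{exp}.

A groupoid-valued modular operad $\cat P$ is \emph{graded} if its operations carry a genus $g\ge0$ that is additive under gluing of two operations and grows by one under self-gluing. We write $\cat P(g,n)$ for the groupoid of operations of genus $g$ with $n$ numbered legs. We call $(g,n)$ their \emph{degree} and $2g-2+n$ their \emph{weight}. Weights add under all gluings. We assume that $\cat P$ is of \emph{finite type}: it is graded and each $\pi_0\cat P(g,n)$ is finite.

The surface operad is of finite type. So is $\Pi\UO$, graded by the first Betti number of graphs, if $\cat O$ has finitely many isomorphism classes in each arity. To see this, collapse a spanning tree.

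Let $\cat B$ be a $\Lexf$-valued $\cat P$-algebra. It has an underlying finite category $\cat A$ with a duality $D$ such that $\kappa(X,Y)=\cat A(DX,Y)$. Its \emph{invariant conformal blocks} are the elements of
\[
\Inv^{\cat P}_g(X_1,\dots,X_n)=\lim_{o\in\cat P(g,n)}\cat B_o(X_1,\dots,X_n)=\prod_{[o]}\cat B_o(X_1,\dots,X_n)^{\operatorname{Aut}(o)}.
\]

\begin{lemma}
There are a finite-dimensional algebra $H$ with an anti-involution $\dagger$ and an equivalence $\cat A\simeq H\text{-}\mathsf{mod}$ under which $DX=X^*$, with $(h\varphi)(x)=\varphi(h^\dagger x)$, and $\id\cong D^2$ is the canonical isomorphism.
\end{lemma}

\begin{proof}
Choose an exact faithful functor $W_0:\cat A\to\mathsf{vect}$ and put $W(X)=W_0(X)\oplus W_0(DX)^*$. Exchanging the summands and using $\id\cong D^2$ gives $W(DX)\cong W(X)^*$. Under this isomorphism, $\id\cong D^2$ becomes the canonical map to the double dual. Let $H$ be the endomorphism algebra of the exact faithful functor $W$, and let $\dagger$ be transposition.
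\end{proof}

For a commutative $k$-algebra $R$, let $\Mor(R)$ be the symmetric monoidal bicategory of $R$-algebras, bimodules and bimodule maps, with the direction of the bimodule maps reversed. By the Eilenberg--Watts theorem \cite{FSS20}, left exact functors between finite categories have the form $X\mapsto(X^*\otimes_HM)^*$. This identifies $\Lexf$ with the finite-dimensional part of $\Mor(k)$. Tensoring with $R$ therefore turns $\cat B$ into a macrocosm $\cat B_R$ in $\Mor(R)$.

\begin{definition}
A \emph{family of correlators over $R$} is an object of $\ModAlg(\cat P;\cat B_R)$.
\end{definition}

To make this explicit, write
\[
\cat B_o(X_1,\dots,X_n)=\big(M_o\otimes_{H^{\otimes n}}(DX_1\otimes\dots\otimes DX_n)\big)^*
\]
with a finite-dimensional right $H^{\otimes n}$-module $M_o$. Denote the action at the leg $i$ by $m\cdot_ih$. The pairing and the copairing of $\cat A$ both correspond to the regular bimodule. Hence $M_\one=H$. The module of a glued operation is the tensor product of the modules of its pieces, modulo the relations $m\cdot_ih=m\cdot_jh^\dagger$ for each new edge $\{i,j\}$. By unitality, gluing $h\in M_\one$ to the leg $i$ is the map $m\mapsto m\cdot_ih$.

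The quotient maps turn the finite-dimensional spaces
\[
\M(g,n)=\operatorname*{colim}_{o\in\cat P(g,n)}M_o=\bigoplus_{[o]}(M_o)_{\operatorname{Aut}(o)}
\]
into a graded modular operad $\M$ in vector spaces, the \emph{linearization} of $(\cat P,\cat B)$. Its identity $\one$ is the class of $1\in H$. By construction,
\begin{equation}\label{inv}
\Inv^{\cat P}_g(X_1,\dots,X_n)=\big(\M(g,n)\otimes_{H^{\otimes n}}(DX_1\otimes\dots\otimes DX_n)\big)^*.
\end{equation}

We write $m\circ_{i,j}m'$ for gluing and $\zeta_{ij}m$ for self-gluing in $\M$. The space $K=\M(0,2)$ is an algebra under $hh'=h\circ_{2,1}h'$, and exchanging the legs is an anti-involution $\dagger$. It acts from the right on each leg by $m\cdot_ih=m\circ_{i,1}h$. The algebra $H$ acts through the homomorphism $H\to K$. Associativity of gluing gives
\begin{equation}\label{slide}
\zeta_{ij}(m\cdot_ih)=\zeta_{ij}(m\cdot_jh^\dagger),\qquad(m\cdot_ih)\circ_{i,j}m'=m\circ_{i,j}(m'\cdot_jh^\dagger).
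\end{equation}
We abbreviate $\zeta_{12}:K\to\M(1,0)$ to $\zeta$.

An \emph{$\M$-algebra over $R$} is a finitely generated projective $R$-module $F$ with equivariant $k$-linear maps $\xi:\M(g,n)\to\operatorname{Hom}_R(F^{\otimes_Rn},R)$. The form $b=\xi(\one)$ must be perfect, and gluing two legs must correspond to inserting its copairing $\gamma\in F\otimes_RF$. The rule $b(x,hy)=\xi(h)(x,y)$ then makes $F$ a $K$-module, and
\begin{equation}\label{action}
\xi(m\cdot_ih)(\dots,x_i,\dots)=\xi(m)(\dots,hx_i,\dots),\qquad\xi(\zeta h)=\tr_F(h).
\end{equation}

\begin{proposition}\label{proplin}
The groupoid $\ModAlg(\cat P;\cat B_R)$ is equivalent to the groupoid of $\M$-algebras over $R$. The same holds for cyclic algebras and the genus zero parts, compatibly with restriction.
\end{proposition}

\begin{proof}
An object of $\cat B_R$ is an $(H\otimes R)$-module $F$. The two 2-morphisms of a self-duality are a symmetric form $b$ with $b(hx,y)=b(x,h^\dagger y)$ and a bimodule map $H\to F\otimes_RF$. The zigzag identities say that the image of $1$ is a copairing for $b$. So $F$ is finitely generated projective over $R$ and $b$ is perfect.

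A microcosm structure consists of $H^{\otimes n}$-balanced maps $\xi_o:M_o\otimes F^{\otimes_Rn}\to R$. They are natural in $o$, equivariant, compatible with gluing, and satisfy $\xi_\one(1\otimes-)=b$. Naturality says that they factor through $\M$. Conversely, \eqref{action} recovers the $H$-action and the balancing from an $\M$-algebra. Morphisms on both sides are the isomorphisms preserving all of $\xi$.
\end{proof}

A \emph{$\mathbb Z/2$-graded family} is an $\M$-algebra in $\mathbb Z/2$-graded $R$-modules, with even forms $\xi(m)$ and the Koszul sign rule. The ring $R$ stays purely even. The trace in \eqref{action} becomes the supertrace.

\section{Adjoining constants}
The space $C=\M(0,1)$ of \emph{constants} is a left $K$-module under $hu=h\circ_{2,1}u$. Constants have negative weight, so they allow arbitrarily large graphs in a fixed degree. In this section we show that they can be added afterwards. This extends the classical way of adjoining a unit and a socle to a non-unital Frobenius algebra.

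Call a degree \emph{regular} if it is $(0,2)$ or has positive weight. The other degrees are $(0,0)$, $(0,1)$ and $(1,0)$. Regular operations are closed under all gluings except $\zeta:K\to\M(1,0)$. A \emph{partial algebra} is defined like an $\M$-algebra, but only in regular degrees and without the axiom for this one gluing. Orthogonal direct sums of partial algebras are partial algebras.

For a finite-dimensional $K$-module $Q$, let $K$ act on $Q^*$ through $\dagger$, and put $t_Q(h)=\tr_Q(h+h^\dagger)$. Let $Q^+$ be $Q\oplus Q^*$ in even degree with the standard symmetric form. Let $Q^-$ be $Q\oplus Q^*$ in odd degree with the standard skew form. Setting $\xi=0$ in positive weight makes $Q^\pm$ a partial algebra on which $K$ has supertrace $\pm t_Q$. We extend scalars to $R$ without changing notation.

\begin{lemma}\label{lemconst}
Let $N$ be a possibly $\mathbb Z/2$-graded partial algebra over $R$. Let $\sigma:\M(0,0)\to R$ and $\chi:\M(1,0)\to R$ be linear maps with
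\begin{equation}\label{char}
\chi\circ\zeta=\str_N+\,t_C .
\end{equation}
Then $F=C\oplus N\oplus C^*$ has an $\M$-algebra structure with the following properties. It restricts to the given one on $N$, it equals $\sigma$ and $\chi$ in degrees $(0,0)$ and $(1,0)$, and $\xi(u)(\varphi)=\varphi(u)$ for $u\in C$ and $\varphi\in C^*$. The summands $N$ and $C^*$ are $K$-submodules.

Even if no such $\chi$ exists, $F$ is a cyclic algebra over the genus zero part of $\M$, and $\str_F=\str_N+\,t_C$.
\end{lemma}

\begin{proof}
We define $\xi(m)$ on inputs each of which lies in one summand. First glue all inputs from $C$ to $m$, obtaining an operation $m'$. The value is then
\begin{itemize}
\item $\sigma(m')$ or $\chi(m')$, if $m'$ has degree $(0,0)$ or $(1,0)$ respectively;
\item $\varphi(m')$, if $m'\in C$ and the remaining input is $\varphi\in C^*$;
\item the value of $m'$ in $N$, if $m'$ is regular and all remaining inputs lie in $N$;
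\item zero in all other cases.
\end{itemize}
The form $b=\xi(\one)$ is the orthogonal sum of the form on $N$ and a perfect form on $C\oplus C^*$. For dual bases $u_\beta$ of $C$ and $u^\beta$ of $C^*$, its copairing is
\[
\gamma=\gamma_N+\sum_\beta(u_\beta\otimes u^\beta+u^\beta\otimes u_\beta)+\gamma',\qquad\gamma'\in C^*\otimes C^*.
\]
By definition, inserting $u\in C$ as an input is the same as gluing $u$. When checking a gluing axiom, we may therefore assume that no external input lies in $C$.

Consider $m\circ_{i,j}m'$. If $m'\in C$, then $\xi(m')=b(m',-)$. Inserting $\gamma$ thus inserts $m'$ into $\xi(m)$, as required. The case $m\in C$ is symmetric. Otherwise $m$, $m'$ and their composite are regular. Each term of $\gamma-\gamma_N$ gives an input from $C^*$ to one of $m,m'$, and that operation has no input from $C$. So only $\gamma_N$ contributes. If an external input lies in $C^*$, both sides vanish. If not, the axiom is the one for $N$.

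Consider $\zeta_{ij}m$ with $m$ of positive weight. Then $m$ remains regular after gluing one constant to the leg $i$ or $j$. So again only $\gamma_N$ contributes, and we conclude in the same way. Finally, for $h\in K$ we find $\xi(h)(\gamma)=\str_N(h)+\tr_C(h^\dagger)+\tr_C(h)$. The axiom for $\zeta h$ is therefore \eqref{char}, and this is the only place where \eqref{char} is used. The claim on submodules can be read off from $\xi(h)$.
\end{proof}

We say that $\M$ \emph{admits characters} if $t_Q$ vanishes on the kernel of $\zeta:K\to\M(1,0)$ for every finite-dimensional $K$-module $Q$.

\begin{lemma}\label{lemchar}
If $\cat P=\Pi\UO$, then $\M$ admits characters.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemconst}, $C\oplus Q^+\oplus C^*$ is a cyclic algebra over $k$ with trace $t_Q+t_C$. It extends to an $\M$-algebra by the extension theorem \cite[Theorem~6.1]{Woi24} and Proposition~\ref{proplin}. By \eqref{action}, $t_Q+t_C$ vanishes on $\ker\zeta$. Now subtract the case $Q=0$.
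\end{proof}

\section{Completeness of correlators}
Let $F$ be a family over a finite-dimensional algebra $R$. Given $H$-linear maps $\iota_i:DX_i\to F$ and a linear form $\Phi:R\to k$, the formula
\[
m\otimes x_1\otimes\dots\otimes x_n\longmapsto\Phi\big(\xi(m)(\iota_1x_1,\dots,\iota_nx_n)\big)
\]
defines an invariant block by \eqref{inv}. We call it a \emph{coefficient} of $F$.

\begin{theorem}[Completeness of correlators]\label{thmC}
Let $\cat P$ be of finite type, let $\cat B$ be a $\Lexf$-valued $\cat P$-algebra, and let $v\in\Inv^{\cat P}_g(X_1,\dots,X_n)$.
\begin{enumerate}
\item If $\cat P$ is a modular envelope, or more generally if $\M$ admits characters, then $v$ is a coefficient of a family of correlators over a finite-dimensional algebra.
\item If $(g,n)\ne(1,0)$, then $v$ is a coefficient of a $\mathbb Z/2$-graded family over a finite-dimensional algebra.
\end{enumerate}
\end{theorem}

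Let $J$ be the radical of $K$. In characteristic zero, a finite group of automorphisms and anti-automorphisms of a finite-dimensional algebra preserves some semisimple complement of the radical \cite{Taf57}. So $K=S\oplus J$ with a semisimple subalgebra $S=S^\dagger$. Let $\tau$ be the trace of the regular representation of $S$. It is $\dagger$-invariant and non-degenerate. Choose bases $s_\alpha$ and $s^\alpha$ of $S$ with $\tau(s_\alpha s^\beta)=\delta_{\alpha\beta}$. A computation with matrix units gives
\begin{equation}\label{sep}
\sum_\alpha s^\alpha s_\alpha=\one .
\end{equation}
The main step is the following construction.

\begin{proposition}\label{propwick}
Let $(g,n)$ be regular or equal to $(1,0)$. Let $Y_1,\dots,Y_n$ be finite-dimensional $K$-modules, and let $v$ be a non-zero linear form on $\M(g,n)\otimes_{K^{\otimes n}}(Y_1\otimes\dots\otimes Y_n)$. In degree $(1,0)$, assume $v(\zeta S)=0$. Then there are
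\begin{itemize}
\item a finite-dimensional local algebra $R$ and a linear form $\Phi:R\to k$ with $\Phi(1)=0$,
\item a purely even partial algebra $N$ over $R$ and $K$-linear maps $\iota_i:Y_i\to N$,
\item a linear map $\chi_0:\M(1,0)\to R$ and a finite-dimensional $K$-module $Q$ with $\tr_N=\chi_0\circ\zeta+t_Q$,
\end{itemize}
such that $\Phi\circ\chi_0=v$ if $(g,n)=(1,0)$, and otherwise
\begin{equation}\label{goal}
\Phi\big(\xi(m)(\iota_1y_1,\dots,\iota_ny_n)\big)=v(m\otimes y_1\otimes\dots\otimes y_n).
\end{equation}
\end{proposition}

\begin{proof}
Let $\M^+\subset\M$ consist of $J$, of $\M(1,0)$ and of all operations of positive weight. It is closed under all gluings and under the action of $K$. Fix a set of labels $\Lambda=\{\pm1,\dots,\pm\ell\}$. The integer $\ell$ is chosen in Step 2.

\emph{Step 1: generic structure constants.} Let $\widetilde R$ be the free commutative algebra on symbols of two kinds. The symbols $[m;a]$ consist of a homogeneous $m\in\M^+$ and a labeling $a$ of its legs by $\Lambda$. They are linear in $m$ and invariant under renumbering the legs. The symbols $[y;a]_i$, for $1\le i\le n$, consist of $y\in Y_i$ and one label $a\in\Lambda$. They are linear in $y$.

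Let $\widetilde N$ be the free $(S\otimes\widetilde R)$-module with basis $(e_a)_{a\in\Lambda}$. It carries a perfect symmetric form $b$ with copairing $\gamma$, given by
\[
b(se_a,s'e_{a'})=\delta_{a,-a'}\,\tau(s^\dagger s'),\qquad\gamma=\sum_{\lambda\in\Lambda}\sum_\alpha s_\alpha^\dagger e_\lambda\otimes s^\alpha e_{-\lambda}.
\]
For $s,s'_1,\dots,s'_q\in S$ and regular $m\in\M^+$, define
\begin{gather*}
\xi(s)=b(-,s-),\qquad b(se_a,\iota_iy)=[s^\dagger y;a]_i,\\
\xi(m)(s'_1e_{a_1},\dots,s'_qe_{a_q})=[m\cdot(s'_1\otimes\dots\otimes s'_q);a_1,\dots,a_q].
\end{gather*}
These forms are equivariant, the gluing axioms that involve an element of $S$ hold, and each $\iota_i$ is $S$-linear. The remaining axioms of a partial algebra, and the $J$-linearity of the $\iota_i$, hold in every quotient of $\widetilde R$ in which
\begin{equation}\label{rel}
\begin{aligned}
{[m\circ_{i,j}m';a,a']}&=\sum_{\lambda,\alpha}[m\cdot_is_\alpha^\dagger;a,\lambda]\,[m'\cdot_js^\alpha;-\lambda,a'],\\
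[\zeta_{ij}m;a]&=\sum_{\lambda,\alpha}[m\cdot_is_\alpha^\dagger\cdot_js^\alpha;a,\lambda,-\lambda],\\
[hy;a]_i&=\sum_{\lambda,\alpha}[hs_\alpha^\dagger;a,\lambda]\,[(s^\alpha)^\dagger y;-\lambda]_i
\end{aligned}
\end{equation}
for all $m,m'\in\M^+$ and $h\in J$. In the first two lines, $\lambda$ and $-\lambda$ label the legs $i$ and $j$.

\emph{Step 2: the linear form.} Consider a non-empty product $\mu$ of symbols in which no label occurs twice and the set of labels is stable under $a\mapsto-a$. It defines a graph with one vertex for each symbol and one edge for each pair $\{a,-a\}$. We call $\mu$ \emph{admissible} if this graph is connected and if, for each $i$, exactly one symbol $[y_i;a]_i$ occurs.

For admissible $\mu$, remove these $n$ univalent vertices and glue the remaining operations along the graph. This gives an operation $m$ with legs $1,\dots,n$. If no vertex remains, then $n=2$ and we take $m=\one$. The \emph{value} $v(\mu)$ is $v(m\otimes y_1\otimes\dots\otimes y_n)$ if $m$ has genus $g$, and zero otherwise.

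Put $w=2g-2+n$. Operations in $\M^+$ have non-negative weight. So a graph of non-zero value has at most $w$ vertices of positive weight, each of valence at most $w+2$. Unless it is a single vertex without legs, its other vertices are the $n$ univalent ones and bivalent ones decorated by $J$. Strings and cycles of the latter have bounded length, since $J$ is nilpotent. Hence the number of edges is at most some $d_0$ that does not depend on $\ell$. Choose $\ell>\max(d_0,n)$.

For $0\le d\le\ell$ put $c_d=2^d\,\ell(\ell-1)\cdots(\ell-d+1)$. This is invertible because $k$ has characteristic zero. Define
\[
\Phi(\mu)=\begin{cases}v(\mu)/c_d&\text{if $\mu$ is admissible with $d$ edges,}\\0&\text{otherwise.}\end{cases}
\]
The value is multilinear in the decorations. It does not depend on the order of the factors or the numbering of the legs. So $\Phi$ is a linear form on $\widetilde R$, and $\Phi(1)=0$.

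\emph{Step 3: $\Phi$ kills the ideal generated by \eqref{rel}.} Each relation has the form $x=\sum_{\lambda,\alpha}x_{\lambda,\alpha}$ with a single symbol $x$. Let $\mu$ be any product of symbols. If $\mu x_{\lambda,\alpha}$ is admissible, then so is $\mu x$, since its graph arises by collapsing the edge $\{\lambda,-\lambda\}$. We may therefore assume that $\mu x$ is admissible, say with $d$ edges.

Then $\mu x_{\lambda,\alpha}$ is admissible exactly for the $2(\ell-d)$ labels $\lambda$ that do not occur in $\mu x$. For each of them, \eqref{slide}, \eqref{sep} and the $K$-balancing of $v$ give $\sum_\alpha v(\mu x_{\lambda,\alpha})=v(\mu x)$. If $d<\ell$, it follows that
\[
\sum_{\lambda,\alpha}\Phi(\mu x_{\lambda,\alpha})=\frac{2(\ell-d)}{c_{d+1}}\,v(\mu x)=\Phi(\mu x).
\]
If $d=\ell$, then no term on the left is admissible, and $\Phi(\mu x)=0$ because $\ell>d_0$.

\emph{Step 4: the ring.} Let $\mathfrak a=\{x\in\widetilde R:\Phi(x\widetilde R)=0\}$. Put $R=\widetilde R/\mathfrak a$ and $N=R\otimes_{\widetilde R}\widetilde N$. By Step 3, $N$ is a partial algebra and the $\iota_i$ are $K$-linear. The ideal $\mathfrak a$ contains all symbols of weight greater than $w$ and all products of more than $d_0+1$ symbols. Only finitely many degrees have weight at most $w$. So $R$ is generated by finitely many nilpotent elements.

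Put $\chi_0(m)=[m;\emptyset]$ for $m\in\M(1,0)$. The second relation gives $\chi_0(\zeta h)=\tr_N(h)$ for $h\in J$. A symbol without labels can occur in an admissible product only as its sole factor. Hence $\chi_0(\zeta S)=0$ in $R$, by the hypothesis on $v$. For $s\in S$ we have $\tr_N(s)=2\ell\,\tau(s)$. Thus $\tr_N=\chi_0\circ\zeta+t_Q$ with $Q=(K/J)^{\oplus\ell}$.

\emph{Step 5: the coefficient.} In degree $(1,0)$, we have $\Phi\circ\chi_0=v$ by definition. For regular $m\in\M^+(g,n)$, expanding each $\iota_iy_i$ with $\gamma$ gives
\[
\xi(m)(\iota_1y_1,\dots,\iota_ny_n)=\sum_{\lambda_i,\alpha_i}[m\cdot(s_{\alpha_1}^\dagger\otimes\dots\otimes s_{\alpha_n}^\dagger);\lambda_1,\dots,\lambda_n]\prod_{i=1}^n[(s^{\alpha_i})^\dagger y_i;-\lambda_i]_i .
\]
Exactly $c_n$ choices of $(\lambda_i)$ give admissible terms. By \eqref{sep}, each choice contributes $v(m\otimes y_1\otimes\dots\otimes y_n)/c_n$. This proves \eqref{goal} for such $m$.

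It remains to treat $m\in S$ in degree $(0,2)$. By $S$-linearity we may take $m=\one$. Then
\[
b(\iota_1y_1,\iota_2y_2)=\sum_{\lambda,\alpha}[(s^\alpha)^\dagger y_1;-\lambda]_1\,[s_\alpha y_2;\lambda]_2,
\]
and each of the $c_1$ labels contributes $v(\one\otimes y_1\otimes y_2)/c_1$. Finally, $v\ne0$ now implies $R\neq0$, so $R$ is finite-dimensional and local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Lemma~\ref{lemchar}, envelopes admit characters. Put $Y_i=K\otimes_HDX_i$. By \eqref{inv}, $v$ is a linear form on $\M(g,n)\otimes_{K^{\otimes n}}(Y_1\otimes\dots\otimes Y_n)$. We may assume $v\ne0$.

Suppose first that Proposition~\ref{propwick} applies. For (i), choose a linear form $\chi_1$ on $\M(1,0)$ with $\chi_1\circ\zeta=t_{Q\oplus C}$, and apply Lemma~\ref{lemconst} to $N$ and $\chi=\chi_0+\chi_1$. Here $\Phi\circ\chi=\Phi\circ\chi_0$ because $\Phi(1)=0$. For (ii), apply the lemma to $N\oplus(Q\oplus C)^-$ and $\chi=\chi_0$. In both cases we take $\sigma=0$. The resulting family has $v$ as a coefficient.

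In degrees $(0,0)$ and $(0,1)$, use the same construction with $R=k$, $\Phi=\id$, $N=0$, $Q=0$ and $\chi_0=0$. In degree $(0,0)$ take $\sigma=v$. In degree $(0,1)$ take the $K$-linear map $\iota_1:Y_1\to C^*$, $y\mapsto v(-\otimes y)$.

It remains to prove (i) for arbitrary $v$ of degree $(1,0)$. The coefficients of all families form a linear subspace, because families over $R_1$ and $R_2$ combine to a family over $R_1\times R_2$. We have shown that this subspace contains all forms that vanish on $\zeta S$. By Lemma~\ref{lemconst} with $R=k$ and $N=Q^+$, it contains a form $\chi$ with $\chi\circ\zeta=t_Q+t_C$ for every $Q$. Subtracting the case $Q=0$, it contains one with $\chi\circ\zeta=t_Q$. The restriction of $v\circ\zeta$ to $S$ is a $\dagger$-invariant trace on a product of matrix algebras. It is therefore a linear combination of the $t_Q|_S$ with $Q$ simple. Hence $v$ lies in the subspace.
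\end{proof}

By \cite[Theorems~8.3 and~10.6]{Woi24}, open and ansular correlators are symmetric and symmetric commutative Frobenius algebras respectively. We use the same names for their families. Theorem~\ref{thmC} then specializes as follows.

\begin{corollary}
For $\Lexf$-valued theories, the following hold with arbitrary boundary labels.
\begin{enumerate}
\item Every mapping class group invariant block of an open modular functor is a coefficient of a family of symmetric Frobenius algebras.
\item Every handlebody group invariant block of an ansular functor is a coefficient of a family of symmetric commutative Frobenius algebras.
\item For an algebra over the surface operad, every mapping class group invariant block on a connected surface other than the closed torus is a coefficient of a $\mathbb Z/2$-graded family of correlators that is consistent in all genera.
\end{enumerate}
\end{corollary}

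\section{The extension criterion for a single macrocosm}
\begin{theorem}[Extension criterion]\label{thmB}
Let $\cat P$ be of finite type with genus zero part $\cat O$, and let $\cat B$ be a $\Lexf$-valued $\cat P$-algebra. The following are equivalent.
\begin{enumerate}
\item $\ModAlg(\cat P;\cat B_R)\to\CycAlg(\cat O;\cat B_R)$ is an equivalence for every commutative $k$-algebra $R$.
\item The same holds for every finite-dimensional $R$.
\item $\Inv_g^{\cat P}(X_1,\dots,X_n)\to\Inv_g^{\Pi\UO}(X_1,\dots,X_n)$ is bijective for all $g,n\ge0$ and all $X_i\in\cat A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\LL$ and $\M$ be the linearizations over $\Pi\UO$ and $\cat P$. The map $\LL\to\M$ is an isomorphism in genus zero. By \eqref{inv}, applied in particular to $DX_i=H$, condition (iii) says that it is an isomorphism in all degrees. Proposition~\ref{proplin} and the extension theorem in $\Mor(R)$ identify the functor in (i) with restriction from $\M$-algebras to $\LL$-algebras. This proves (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. Now assume (ii).

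\emph{Injectivity.} Let $m\in\LL(g,n)$ map to zero in $\M$. Every $\LL$-algebra over a finite-dimensional $R$ comes from an $\M$-algebra, so it satisfies $\xi(m)=0$. By Theorem~\ref{thmC}~(i) for $\Pi\UO$ with $DX_i=H$, every linear form on $\LL(g,n)$ vanishes at $m$. So $m=0$. We regard $\LL$ as a suboperad of $\M$. The kernel of $\zeta$ is then the same for both, so $\M$ admits characters.

\emph{Surjectivity.} Suppose that a non-zero linear form $v$ on $\M(g,n)$ vanishes on $\LL(g,n)$. Since $K\subset\LL$ and $g\ge1$, Proposition~\ref{propwick} applies with $Y_i=K$. Let $F$ be the $\M$-algebra over the local ring $R$ built from it in the proof of Theorem~\ref{thmC}~(i). Let $R'\subset R$ be the subalgebra generated by the symbols $[y;a]_i$ and the symbols $[m;a]$ with $m\in\LL$. As $\LL$ is closed under gluing, every admissible product of these symbols has value zero. Thus $\Phi(R')=0$, whereas $\Phi\ne0$. It follows that $R'\ne R$.

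The maximal ideal $\mathfrak m$ of $R$ is nilpotent, so the generators of $R'$ cannot span $\mathfrak m/\mathfrak m^2$. Hence there is a surjective homomorphism $\rho:R\to k[\varepsilon]/(\varepsilon^2)$ that kills them. Let $\rho_0$ be the homomorphism to $k[\varepsilon]/(\varepsilon^2)$ that kills $\mathfrak m$.

The $R$-module $F$ is extended from a vector space. Its base changes along $\rho$ and $\rho_0$ are therefore two $\M$-algebra structures on the same module. They agree in genus zero, because only genus zero symbols enter there. They are different, because $\rho$ is non-zero on some symbol $[m;a]$, and this symbol is a structure constant of $F$ up to adding a scalar. So the identity map is an isomorphism of cyclic algebras that is not a morphism of modular algebras. This contradicts (ii).
\end{proof}

The fundamental groupoid of the envelope of the genus zero surface operad is the handlebody operad \cite[Theorem~5.2]{MW24}. We obtain:

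\begin{corollary}
For a $\Lexf$-valued algebra over the surface operad, genus zero restriction is an equivalence on all families of correlators if and only if every handlebody group invariant block is invariant under the mapping class group of the boundary surface.
\end{corollary}

\section{Necessity of the hypotheses}\label{secopt}
We begin with an ansular functor for which the correlators over $k$ do not span the invariants.

\begin{example}[Correlators over the ground field]
Let $\cat A$ be the symmetric category of representations of a finite group $G$, with trivial twist. The blocks of a graph without legs are the functions on isomorphism classes of $G$-bundles on it. For the closed handlebody of genus two, they are the conjugation invariant functions on $G^2$. The handlebody group acts through the outer automorphisms of the free group of rank two.

A correlator over $k$ is a commutative Frobenius algebra $(F,\epsilon)$ with $G$-action. Its genus two value is $(g_1,g_2)\mapsto\epsilon(h_{g_1}h_{g_2})$, where $h_g\in F$ is determined by $\epsilon(xh_g)=\tr(y\mapsto x\,g(y))$. This trace vanishes for nilpotent $x$, so $h_g$ lies in the socle of $F$. The socle of a local factor other than $k$ has square zero. The value is therefore $\sum\epsilon(e)^{-1}$, summed over the idempotents $e$ with $\dim eF=1$ that are fixed by $g_1$ and $g_2$. It depends only on the subgroup $\langle g_1,g_2\rangle$.

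For $G=(\mathbb Z/5)^2$, the indicator function of $\det(g_1,g_2)=\pm1$ is invariant, but it is not constant on generating pairs. So it is not a linear combination of correlators over $k$. By Theorem~\ref{thmC}, it is a coefficient of a family over a non-reduced algebra.
\end{example}

The next three examples come from one construction. Let $\cat O$ have the identity as its only operation. Any finite-dimensional $(H,\dagger)$ gives a macrocosm, and a cyclic family is a module $F$ with an invariant perfect symmetric form. Up to isomorphism, the envelope has one further operation, the circle. Its module is $H/[H,H]$, and reversing the circle acts by $\dagger$. Hence
\[
\LL(1,0)=H\big/\big([H,H]+\{h-h^\dagger:h\in H\}\big).
\]
Let $z\in H/[H,H]$ have non-zero image in $\LL(1,0)$. Define $\cat P$ by freely adjoining an automorphism $\theta$ to the circle. Let it act on $H/[H,H]$ in such a way that $\theta-\id$ has image $kz$. Nothing can be glued to the circle, so this defines an operad of finite type and a macrocosm over it.

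Now $\M(1,0)=\LL(1,0)/kz$, so condition (iii) of Theorem~\ref{thmB} fails. Restriction is fully faithful, and a cyclic family $F$ extends to $\cat P$ exactly if $\tr_F(z)=0$.

\begin{example}[Reduced base rings]
Take $H=k[x]/(x^2)$, $\dagger=\id$ and $z=x$. The trace of a nilpotent endomorphism is nilpotent. So restriction is an equivalence over every reduced $R$, although (iii) fails.
\end{example}

\begin{example}[Positive characteristic]\label{exp}
Let $k$ have characteristic $p>0$. Put $\omega=[x_1,y_1]+[x_2,y_2]$ and $P=\mathbb Z\langle x_1,y_1,x_2,y_2\rangle/(\omega)$. In the free ring modulo its additive commutator subgroup, $\omega^p=pz$ for a class $z$ of degree $2p$. Schedler proved the following conjecture of Hesselholt and Rains \cite[Section~1]{Sch16}: the $p$-torsion class $z$ is non-zero in $P/[P,P]$, and this group has no element of order $p^2$. Hence $z$ is not divisible by $p$ there.

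Let $H_0$ be $P\otimes k$ modulo all degrees above $2p$. Let $H=H_0\times H_0^{\mathrm{op}}$, with $\dagger$ exchanging the factors. Then $z$, placed in the first factor, is non-zero in $\LL(1,0)\cong H_0/[H_0,H_0]$.

Nevertheless $\tr_F(z)=0$ for every family. Indeed, the symmetric polynomial $\sum_it_i^p-(\sum_it_i)^p$ is divisible by $p$. So it equals $pq$ for an integral polynomial $q$ without constant term in the elementary symmetric functions. For generic matrices over $\mathbb Z$ we have $\tr\omega=0$. Therefore $\tr z$ is $q$ evaluated at the elementary symmetric functions of the eigenvalues of $\omega$. This identity specializes to every commutative ring, and it gives $\tr z=0$ whenever $\omega=0$. Projective modules are locally free, so the claim follows.

Thus restriction is an equivalence for every $R$, although (iii) fails. Moreover, a linear form on $\LL(1,0)$ that is non-zero on $z$ is not a coefficient of any family for the envelope. Theorem~\ref{thmB} and Theorem~\ref{thmC}~(i) are both false in characteristic $p$.
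\end{example}

\begin{example}[The provisos for general operads]
Take $H=k\times k$, $\dagger=\id$ and $z=(1,\sqrt2)$. Then $\str_F(z)=0$ forces both summands of $F$ to have superdimension zero. So the only ungraded family for $\cat P$ is zero. Every $\mathbb Z/2$-graded family has vanishing correlator in degree $(1,0)$, although $\M(1,0)\ne0$. Both provisos in Theorem~\ref{thmC}~(ii) are therefore necessary.
\end{example}

\begin{example}[Operads not of finite type]
Let $\cat O$ have only two-legged operations, forming a finitely generated infinite simple group $G$, with the exchange of legs acting by inversion. Let $\cat P$ have one further operation, of degree $(1,0)$ and without non-trivial automorphisms. Take the trivial macrocosm.

Finitely generated linear groups over commutative rings are residually finite, so $G$ acts trivially on every cyclic family. Restriction is thus an equivalence for every $R$. However, $\M(1,0)=k$, while $\LL(1,0)$ has a basis indexed by the conjugacy classes of $G$ up to inversion. So condition (iii) of Theorem~\ref{thmB} fails, and only the constant invariants of the envelope in degree $(1,0)$ are coefficients.
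\end{example}

\end{document}
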